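\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gr}{\mathbb G_{(r)}}
\newcommand{\tD}{\tilde D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\bullet}

\begin{document}

\title[Supports for extended Drinfeld doubles]{Supports for extended Drinfeld doubles via a split Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

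\begin{abstract}
E.~Friedlander used ``$\pi$-point pairs'' to attach a support $\Pi(\tD)_M$ to each module $M$ for the extended Drinfeld double $\tD$ of a Frobenius kernel $\Gr$. We give a short proof of his main results. These are the tensor product property, the existence of a continuous map $\Psi$ to cohomological support and, when $\bG$ admits a quasilogarithm, the facts that $\Psi$ is a homeomorphism and that $\Pi(\tD)_M$ detects projectivity. The main point is that a certain Koszul complex of induced modules splits, in the derived category of $\tD$, into shifts of the trivial module. The proof needs no bound on the characteristic. It also identifies $\Pi(\tD)_M$ with the cohomological support of every finite dimensional $M$, which answers a question of Friedlander.
\end{abstract}

\maketitle

\section{Introduction}

The support of a modular representation of a finite group has two descriptions. The first, which grew out of D.~Quillen's work \cite{Q}, records the cohomology classes that act nilpotently on the self-extensions of the module. The second, J.~Carlson's rank variety \cite{Ca1}, records the maps from $k[t]/t^p$ along which the module fails to be free. G.~Avrunin and L.~Scott \cite{A-S} proved that the two agree for elementary abelian $p$-groups, and the $\pi$-points of E.~Friedlander and J.~Pevtsova \cite{F-P1}, \cite{F-P2} extend this to all finite group schemes.

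In \cite{Fr}, Friedlander builds a theory of the second kind for the Hopf algebra $\tD=k[\bG_{(r+1)}]\#k\Gr$, where $\bG$ is a smooth linear algebraic group. His supports $\Pi(\tD)_M$ depend only on the restriction of $M$ to a Hopf subalgebra $O$. He proves that they have the tensor product property and admit a continuous map $\Psi$ to cohomological supports. He then assumes that $\bG$ admits a quasilogarithm and that $p^{r+1}>2\dim\bG$. Under these hypotheses, his main results say that $\Psi$ is a homeomorphism, that a finite dimensional $M$ is projective exactly when $\Pi(\tD)_M$ is empty, and that $\Psi$ identifies the two supports for three classes of modules. Whether it does so for all finite dimensional modules is \cite[Question 8.1]{Fr}.

In this paper we give a short proof of these results, remove the bound on $p^{r+1}$, and answer the question affirmatively (Theorems \ref{thm:tensor}, \ref{thm:Psi} and \ref{thm:main}). The route in \cite{Fr} passes through deformation theory, finite generation of the cohomology of $\tD$, and graded spectral sequences, followed by a separate argument for each class of modules. We replace all this by one four-term exact sequence and one Koszul complex. Our inputs are standard homological algebra and the theory of $\pi$-points for finite group schemes, on which \cite{Fr} also rests. No result of \cite{Fr} is used.

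Sections \ref{sec:algebras} and \ref{sec:pairs} recall the definitions and prove the tensor product property; the change of coproduct argument given there is Friedlander's, in condensed form. In Section \ref{sec:Psi} we show that $\Psi$ is a closed embedding for every $\bG$. This uses degree $2$ classes of the kind that Friedlander and C.~Negron \cite{F-N1} obtain from deformations, which we simply write down.

The new step is in Section \ref{sec:quasi}. The Koszul complex of $k[\Gr]$ consists of modules induced from $O$, and we show that over $\tD$ it has the trivial module as a direct summand in the derived category. Hence $O$ detects both projectivity and nilpotence, and the main theorem follows in a few lines in Section \ref{sec:relate}. Section \ref{sec:remarks} recovers the description of $H^*(\tD,k)$ modulo nilpotents given in \cite{Fr}, which our proof does not need.

Two earlier ideas lie behind Section \ref{sec:quasi}. Carlson \cite{Ca2} deduced the theorems of Quillen and Chouinard by exhibiting $k$ as a summand of a module filtered by induced modules. In commutative algebra, Koszul complexes are known to split after restriction along a high power of Frobenius \cite[Thm 6.2.2]{AIM}, \cite[Thm 2.1]{BILMP}. Our Proposition \ref{prop:split} is an equivariant statement of this type, for which one Frobenius step suffices. The closest work since \cite{Fr} that we know of is \cite{F-N2}. There Friedlander and Negron prove the analogous theorems for the ordinary double $k[\Gr]\#k\Gr$, by reducing to local Hopf subalgebras indexed by $1$-parameter subgroups and comparing these with group schemes. For $\tD$ no such reduction is needed.

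\section{$\tD$, $O$, and the group scheme $E$}
\label{sec:algebras}

Let $k$ be a field of characteristic $p>0$ and let $\bG$ be a smooth connected linear algebraic group over $k$, of dimension $n$, with Lie algebra $\fg$. Fix $r\geq1$ and put $q=p^r$ and $G=\Gr$. If $x_1,\dots,x_n\in k[\bG]$ are regular parameters at the identity, then
$$k[\bG_{(s)}]=k[x_1,\dots,x_n]/(x_1^{p^s},\dots,x_n^{p^s}).$$
The group scheme $G$ acts on these algebras through conjugation. It fixes all $q$-th powers in any commutative $G$-algebra: the coaction sends $f$ to $f\otimes1$ modulo the augmentation ideal of $k[G]$, and elements of that ideal have $q$-th power $0$. Put $z_i=x_i^q$ and
$$A=k[\bG_{(r+1)}],\qquad Z=k[\bG_{(r+1)}/G]=k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)\ \subset\ A.$$

\begin{defn}\cite[\S2]{Fr}
The \emph{extended Drinfeld double} is the Hopf subalgebra $\tD=A\#kG$ of the Drinfeld double of $k\bG_{(r+1)}$. As a coalgebra it is $A^{cop}\otimes kG$. We denote by $O$ its Hopf subalgebra $Z\otimes kG$.
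\end{defn}

Since $A$ is free over $Z$, the algebra $\tD$ is free over $O$ on either side. Declaring the $z_i$ to be primitive identifies the algebra $O$ with the group algebra of
$$E=(\bG_{a(1)})^{n}\times G.$$
Thus $O$ has two coproducts, its own coproduct $\Delta$ and the coproduct $\Delta_E$ of $kE$. They agree on $kG$. If $\fm_Z$ is the maximal ideal of $Z$, the counit axiom gives
\begin{equation}
\label{eqn:Delta}
\Delta(a)-\Delta_E(a)\in\fm_Z\otimes\fm_Z\qquad(a\in\fm_Z).
\end{equation}

For a finite dimensional Hopf algebra $H$, let $H^\bu(H,k)$ be the even part of $H^*(H,k)$ if $p$ is odd and all of $H^*(H,k)$ if $p=2$. Put $\bP(H)=\Proj H^\bu(H,k)$. The \emph{cohomological support} $\bP(H)_M$ of a finite dimensional module $M$ is the zero locus of
$$I_H(M)=\ker\{H^\bu(H,k)\to\Ext_H^*(M,M),\ \ \zeta\mapsto\zeta\otimes M\}.$$
We have $\bP(O)=\bP(kE)$, and the next lemma shows that the supports agree as well.

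\begin{lemma}
\label{lem:same}
For every finite dimensional $O$-module $M$, $\ \bP(O)_M=\bP(kE)_M$.
\end{lemma}

\begin{proof}
Let $\zeta\in H^\bu(O,k)$ be homogeneous. For either coproduct, $\zeta$ acts in the same way on $\Ext^*_O(M,N)$ through $\zeta\otimes M$ and through $\zeta\otimes N$. Using a composition series of $M$, we see that $\zeta\otimes M$ is nilpotent if and only if, for every simple $N$, some power of $\zeta\otimes N$ kills $\Ext^*_O(M,N)$. A simple module $N$ is killed by $\fm_Z$, so by (\ref{eqn:Delta}) the functor $-\otimes N$ is the same for both coproducts. Hence $I_O(M)$ and $I_{kE}(M)$ have the same radical.
\end{proof}

We now recall what we need about a finite group scheme $\Gamma$. A \emph{$\pi$-point} of $\Gamma$ is a flat map of $K$-algebras $\gamma:K[t]/t^p\to K\Gamma$, for a field extension $K/k$, that factors through the group algebra of a unipotent abelian subgroup scheme of $\Gamma_K$. We say that $M$ is \emph{free at} $\gamma$ if $\gamma^*(K\otimes M)$ is free, and we write $\fp(\gamma)$ for the kernel of $\gamma^*:H^\bu(\Gamma,k)\to H^\bu(K[t]/t^p,K)$. The algebra $H^\bu(\Gamma,k)$ is finitely generated \cite{F-S}.

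\begin{thm}
\label{thm:FP}
\cite[3.6, 4.6, 5.2, 5.3]{F-P2}, \cite[Thm 6.1]{BIKP}
\begin{enumerate}
\item The assignment $\gamma\mapsto\fp(\gamma)$ maps the $\pi$-points onto $\bP(k\Gamma)$. A finite dimensional $M$ fails to be free at $\gamma$ if and only if $\fp(\gamma)\in\bP(k\Gamma)_M$.
\item $\fp(\gamma)=\fp(\gamma')$ if and only if the same finite dimensional modules are free at $\gamma$ and at $\gamma'$. In that case the same holds for all modules.
\item $M\otimes N$ is free at $\gamma$ if and only if $M$ or $N$ is.
\item $M$ is projective if and only if it is free at every $\pi$-point.
\end{enumerate}
\end{thm}

\begin{prop}\cite[Prop 2.2]{F-P1}
\label{prop:perturb}
Let $a,b,c$ be commuting operators on a $K$-vector space $W$, with $a^p=b^p=0$ and $c$ nilpotent. Then $W$ is free over $K[t]/t^p$ with $t$ acting as $a$ if and only if it is free with $t$ acting as $a+bc$.
\end{prop}

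\section{$\pi$-point pairs and the tensor product property}
\label{sec:pairs}

\begin{defn}\cite[3.1, 3.3]{Fr}
A \emph{$\pi$-point pair} $(\alpha,\beta)$ over $K/k$ consists of $K$-algebra maps $\alpha:K[t]/t^p\to Z_K$ and $\beta:K[t]/t^p\to KG$, not both killing $t$, such that $\alpha$ is flat or kills $t$, and $\beta$ is a $\pi$-point or kills $t$. It determines the map
$$\alpha+\beta:K[t]/t^p\to O_K\subset\tD_K,\qquad t\mapsto\alpha(t)+\beta(t),$$
and a module is \emph{free at} $(\alpha,\beta)$ if it is free at $\alpha+\beta$. Two pairs are \emph{equivalent} if the same finite dimensional $\tD$-modules are free at both. The set of equivalence classes is $\Pi(\tD)$, and $\Pi(\tD)_M$ consists of the classes of pairs at which $M$ is not free.
\end{defn}

For infinite dimensional $M$, too, freeness depends only on the class of the pair. This will be Theorem \ref{thm:Psi}(1).

\begin{prop}
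\label{prop:pairs}
For each pair $(\alpha,\beta)$, the map $\alpha+\beta$ is a $\pi$-point of $E$. Every point of $\bP(O)$ has the form $\fp(\alpha+\beta)$.
\end{prop}

\begin{proof}
If $\beta$ factors through $KC$, with $C\subset G_K$ unipotent abelian, then $\alpha+\beta$ factors through the group algebra of $(\bG_{a(1)})^n\times C$. It is flat because $Z_K\otimes KG$ is a tensor product of two $K[t]/t^p$-modules, at least one of which is free.

Conversely, let $\gamma$ be a $\pi$-point of $E$ over a field $K$, which we may take to be algebraically closed. Projecting to $G_K$ the subgroup through which $\gamma$ factors, we find a unipotent abelian $C\subset G_K$ with $\gamma(t)\in Z_K\otimes KC$. By \cite[Thm 14.4]{W}, $KC\simeq K[u_1,\dots,u_m]/(u_j^{p^{e_j}})$. Since $\gamma(t)^p=0$, the element $\gamma(t)$ lies in the ideal generated by the $z_i$ and the $w_j=u_j^{p^{e_j-1}}$. Therefore
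$$\gamma(t)=a+b+c,$$
where $a$ is a $K$-linear combination of the $z_i$, $\,b$ is a $K$-linear combination of the $w_j$, and $c$ is a sum of nilpotent multiples of the $z_i$ and $w_j$. By Proposition \ref{prop:perturb}, the same modules are free for $\gamma(t)$ and for $a+b$. In particular $a+b\neq0$. A linear change of the variables $z_i$ or $w_j$ shows that each of $a,b$ is zero or defines a flat map. So $(a,b)$ defines a pair $(\alpha,\beta)$, and Theorem \ref{thm:FP}(1),(2) finishes the proof.
\end{proof}

\begin{thm}
\label{thm:tensor}
Let $M,N$ be $O$-modules. Then $M\otimes N$ is free at a pair $(\alpha,\beta)$ if and only if $M$ or $N$ is. Thus, for $\tD$-modules,
$$\Pi(\tD)_{M\otimes N}=\Pi(\tD)_M\cap\Pi(\tD)_N.$$
\end{thm}

\begin{proof}
By (\ref{eqn:Delta}), the images of $\alpha(t)+\beta(t)$ under $\Delta$ and $\Delta_E$ differ by a sum of products $(c\otimes1)(1\otimes c')$ with $c,c'\in K\otimes\fm_Z$. These factors are central in $O_K\otimes_KO_K$ and have $p$-th power $0$. By Proposition \ref{prop:perturb} we may therefore test freeness of $M\otimes N$ using $\Delta_E$, and Theorem \ref{thm:FP}(3) applies.
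\end{proof}

\section{The map $\Psi:\Pi(\tD)\to\bP(\tD)$}
\label{sec:Psi}

Let $\rho:H^*(\tD,k)\to H^*(O,k)=H^*(G,k)\otimes H^*(Z,k)$ be restriction. Recall that $H^*(Z,k)$ is $\Lambda(\lambda_1,\dots,\lambda_n)\otimes k[y_1,\dots,y_n]$ for $p$ odd, and is $k[\lambda_1,\dots,\lambda_n]$ with $y_i=\lambda_i^2$ for $p=2$. Here $\lambda_i$ has degree $1$, and $y_i$ is the class of the extension
$$0\to k\cdot z_i^p\to(z_i)/(z_i^{p+1})\to k[z_i]/(z_i^p)\to k\to0.$$
Put $\cH=H^*(G,k)\otimes k[y_1,\dots,y_n]\subset H^*(O,k)$.

\begin{prop}
\label{prop:lift}
There is an algebra map $\theta:\cH\to H^*(\tD,k)$ such that $\rho\theta$ is the inclusion. Consequently, $\rho$ induces a closed embedding of topological spaces $\iota:\bP(O)\to\bP(\tD)$. It carries the zero locus of a homogeneous ideal $I$ onto the zero locus of $\rho^{-1}(I)$.
\end{prop}

\begin{proof}
Let $R=k[\bG_{(r+2)}]$, with maximal ideal $\fm$, and let $J=(z_1^p,\dots,z_n^p)$, so that $R/J=A$. Then
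\begin{equation}
\label{eqn:four}
0\to J/\fm J\to\fm/\fm J\to R/J\to k\to0
\end{equation}
is an exact sequence of $\tD$-modules. Its left term is a trivial module with basis $z_1^p,\dots,z_n^p$, so it defines classes $\chi_1,\dots,\chi_n\in H^2(\tD,k)$.

Form the same sequence for the $G$-invariant subalgebra of $R$ generated by $z_1,\dots,z_n$. This is a sequence of $O$-modules, and it maps to (\ref{eqn:four}) by a map that is an isomorphism at both ends. Setting $z_j=0$ for all $j\neq i$ maps it to the extension defining $y_i$. Hence $\rho(\chi_i)=y_i$. Define $\theta$ to be inflation along $\tD\to kG$ on $H^*(G,k)$, and let $\theta(y_i)=\chi_i$.

Since $\lambda_i^p$ is $0$ or $y_i$, the $p$-th power of any element of $H^\bu(O,k)$ lies in $\cH$. So the injection $H^\bu(\tD,k)/\rho^{-1}(I)\to H^\bu(O,k)/I$ has all $p$-th powers in its image, and therefore induces a homeomorphism on $\Proj$. The case $I=0$ gives $\iota$.
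\end{proof}

For a pair $(\alpha,\beta)$ over $K$, define
$$\Psi(\alpha,\beta)=\ker\{(\alpha+\beta)^*:H^\bu(\tD,k)\to H^\bu(K[t]/t^p,K)\}=\iota(\fp(\alpha+\beta)).$$

\begin{thm}
\label{thm:Psi}
The following hold for every $\bG$.
\begin{enumerate}
\item Two pairs are equivalent if and only if they have the same image under $\Psi$. In that case the same $O$-modules, of any dimension, are free at both.
\item The sets $\Pi(\tD)_M$ with $M$ finite dimensional are the closed sets of a topology, and $\Psi:\Pi(\tD)\to\bP(\tD)$ is a closed embedding.
\item If $M$ is finite dimensional, then $\Psi(\Pi(\tD)_M)=\iota(\bP(O)_M)\subset\bP(\tD)_M$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:FP}(1) and Lemma \ref{lem:same}, a finite dimensional $\tD$-module $M$ fails to be free at $(\alpha,\beta)$ exactly when $\fp(\alpha+\beta)\in\bP(O)_M$. We claim that every closed set $X\subset\bP(O)$ is $\bP(O)_M$ for such an $M$.

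Taking $p$-th powers of equations for $X$, we can write $X$ as the zero locus of $\rho(\zeta_1),\dots,\rho(\zeta_m)$, where the $\zeta_i\in H^\bu(\tD,k)$ are nonzero of positive even degree. For such a class $\zeta$, of degree $d$, let $L_\zeta$ be Carlson's module, the kernel of a map $\Omega^d_{\tD}(k)\to k$ representing $\zeta$. Along the flat map $\alpha+\beta$, the module $\Omega^d_{\tD}(k)$ becomes the sum of $K$ and a free module. So $L_\zeta$ is free at $(\alpha,\beta)$ exactly when $(\alpha+\beta)^*\zeta\neq0$. By Theorem \ref{thm:tensor} and Proposition \ref{prop:pairs}, $M=L_{\zeta_1}\otimes\dots\otimes L_{\zeta_m}$ proves the claim.

Closed sets distinguish the points of $\bP(O)$. Hence two pairs are equivalent exactly when they give the same point of $\bP(O)$, and (1) follows from Theorem \ref{thm:FP}(2) and the injectivity of $\iota$. By Proposition \ref{prop:pairs} we obtain a bijection $\Pi(\tD)\to\bP(O)$. It takes $\Pi(\tD)_M$ to $\bP(O)_M$, and these sets are precisely the closed ones. Composing with $\iota$ gives (2) and the equality in (3). The inclusion in (3) holds because $\rho(I_{\tD}(M))\subset I_O(M)$.
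\end{proof}

\section{A Koszul complex for $\bG$ admitting a quasilogarithm}
\label{sec:quasi}

\begin{defn}\cite{K-V}, \cite[Defn 6.2]{F-N1}
A \emph{quasilogarithm} is a morphism of schemes $\bG\to\fg$ that is equivariant for the adjoint actions, takes the identity element to $0$, and induces the identity on tangent spaces there.
\end{defn}

Examples include $GL_N$, and simple groups and their Borel subgroups in very good characteristic \cite[\S6]{F-N1}. In this section we assume that $\bG$ has a quasilogarithm. It embeds $V=\fg^*$ equivariantly in $k[\bG]$, and we take the parameters $x_1,\dots,x_n$ to be a basis of $V$. Writing $S=S^\bu(V)$, we then have identifications of $G$-algebras
$$A=S/(x_1^{pq},\dots,x_n^{pq}),\qquad B:=A\otimes_Zk=S/(x_1^q,\dots,x_n^q).$$
Let $P=S\otimes\Lambda^\bu(V)$ be the Koszul resolution of $k$ over $S$. It is $G$-equivariant, so
$$\cK=B\otimes_SP=\big(B\otimes\Lambda^n(V)\to\dots\to B\otimes V\to B\big)$$
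is a complex of $\tD$-modules, in homological degrees $n,\dots,0$. Its terms are induced from $O$: letting $Z$ act trivially on $\Lambda^i(V)$, we have
$$\cK_i=A\otimes_Z\Lambda^i(V)=\tD\otimes_O\Lambda^i(V).$$

\begin{prop}
\label{prop:split}
In the derived category of $\tD$-modules, $\ \cK\simeq\bigoplus_{i=0}^nk[i]^{\oplus\binom ni}$.
\end{prop}

\begin{proof}
Consider the dg algebras
$$T=S\otimes\Lambda(\eta_1,\dots,\eta_n),\ \ d\eta_i=x_i^{pq};\qquad
U=S\otimes\Lambda(\xi_1,\dots,\xi_n),\ \ d\xi_i=x_i^{q},$$
with $\eta_i,\xi_i$ in homological degree $1$. They are the Koszul resolutions of $A$ and $B$ over $S$. Because $G$ fixes each $x_i^q$, it acts on $T$ and $U$, fixing the $\eta_i$ and $\xi_i$. For the same reason, the map of dg $S$-algebras
$$\phi:T\to U,\qquad\eta_i\mapsto x_i^{(p-1)q}\,\xi_i,$$
which lifts $A\to B$, is $G$-equivariant. Letting $T$ act through $\phi$, we get maps of dg $T\#kG$-modules
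$$\cK=B\otimes_SP\ \longleftarrow\ U\otimes_SP\ \longrightarrow\ U\otimes_Sk=\Lambda(\xi_1,\dots,\xi_n).$$
Both are quasi-isomorphisms, since $P$ and $U$ are bounded complexes of free $S$-modules.

On the right hand term the differential is zero, $G$ acts trivially, and the $x_i$ act as zero. The $\eta_i$ also act as zero, because $\phi(\eta_i)$ is divisible by $x_i$. So this term is $\bigoplus_ik[i]^{\oplus\binom ni}$ as a dg $T\#kG$-module. Finally, $T\#kG\to A\#kG=\tD$ is a quasi-isomorphism of dg algebras. Restriction along it is therefore an equivalence of derived categories \cite[\S6.1]{Ke}, and the isomorphism just found comes from one over $\tD$.
\end{proof}

\begin{thm}
\label{thm:detect}
Assume that $\bG$ admits a quasilogarithm, and let $M$ be any $\tD$-module.
\begin{enumerate}
\item $M$ is projective if and only if it is projective over $O$.
\item If $f\in\Ext^*_{\tD}(M,M)$ restricts to $0$ in $\Ext^*_O(M,M)$, then $f^{n+1}=0$.
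\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:split}, $M[n]$ is a direct summand of $\cK\otimes M$ in the derived category. By the tensor identity for the Hopf subalgebra $O\subset\tD$, the terms of this complex are
$$\cK_i\otimes M\simeq\tD\otimes_OW_i,\qquad W_i=\Lambda^i(V)\otimes M,\quad0\leq i\leq n.$$

(1) Projective modules restrict to projective modules, as $\tD$ is free over $O$. Conversely, if $M$ is projective over $O$, then so is each $W_i$. Thus $\cK\otimes M$ is a complex of projective $\tD$-modules in degrees $n,\dots,0$. For any module $N$, the group $\Ext^1_{\tD}(M,N)=\Hom(M[n],N[n+1])$ is then a summand of $\Hom(\cK\otimes M,N[n+1])=0$.

(2) Composition with $f$ kills $\Ext^*_{\tD}(\tD\otimes_OW_i,M)=\Ext^*_O(W_i,M)$ for each $i$. Filter $\cK\otimes M$ by its $n+1$ terms. The resulting long exact sequences show that $f^{n+1}$ kills $\Ext^*_{\tD}(\cK\otimes M,M)$. Up to a shift, $\Ext^*_{\tD}(M,M)$ is a summand of this module, so $f^{n+1}=0$.
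\end{proof}

\section{The equality of $\Pi(\tD)_M$ and $\bP(\tD)_M$}
\label{sec:relate}

\begin{thm}
\label{thm:main}
Assume that $\bG$ admits a quasilogarithm, and let $p$ and $r\geq1$ be arbitrary.
\begin{enumerate}
\item $\Psi:\Pi(\tD)\to\bP(\tD)$ is a homeomorphism.
\item $\Psi(\Pi(\tD)_M)=\bP(\tD)_M$ for every finite dimensional $\tD$-module $M$.
\item A $\tD$-module $M$, of any dimension, is projective if and only if $\Pi(\tD)_M=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be finite dimensional. By Theorem \ref{thm:Psi}(3) and Proposition \ref{prop:lift}, $\Psi(\Pi(\tD)_M)$ is the zero locus of $\rho^{-1}(I_O(M))$, an ideal containing $I_{\tD}(M)$. If $\zeta$ lies in this ideal, then $\zeta\otimes M$ restricts to $0$ over $O$, so $\zeta^{n+1}\in I_{\tD}(M)$ by Theorem \ref{thm:detect}(2). This proves (2). The case $M=k$ shows that the closed embedding $\Psi$ is surjective, which proves (1).

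By Proposition \ref{prop:pairs} and Theorem \ref{thm:FP}(2),(4), the set $\Pi(\tD)_M$ is empty exactly when $M$ is projective over $kE=O$. So (3) follows from Theorem \ref{thm:detect}(1).
\end{proof}

\begin{remark}
The proof of the projectivity test in \cite[Thm 6.6]{Fr} passes from $\Pi(\tD)_M=\emptyset$ to $\bP(\tD)_M=\emptyset$ on the grounds that $\Psi$ is bijective. That step appears to need more than bijectivity. Part (2) above supplies what is needed.
\end{remark}

\section{Further remarks}
\label{sec:remarks}

In \cite[Thm 6.4]{Fr}, the surjectivity of $\Psi$ is derived from a computation of $H^*(\tD,k)$ modulo nilpotents. For us this computation is a consequence, and the bound on $p^{r+1}$ enters only when $p=2$. In that case we use the grading argument of \cite[Thm 6.9]{F-N1}.

\begin{prop}
Assume that $\bG$ admits a quasilogarithm, and that either $p$ is odd or $p^{r+1}>2n$. Then $\theta:\cH\to H^*(\tD,k)$ has an algebra retraction whose kernel consists of nilpotent elements.
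\end{prop}

\begin{proof}
By Theorem \ref{thm:detect}(2), $\ker\rho$ consists of nilpotent elements. For $p$ odd, compose $\rho$ with the map $H^*(O,k)\to\cH$ that kills the nilpotent ideal $(\lambda_1,\dots,\lambda_n)$.

For $p=2$ we have $n<q$, and it suffices to show that the image of $\rho$ is $\cH$. Grade $\tD$ by placing $V$ in degree $1$ and $kG$ in degree $0$. The spectral sequence $H^*(G,H^*(A,k))\Rightarrow H^*(\tD,k)$ respects this internal grading. We have $H^*(A,k)=\Lambda^\bu(V^*)\otimes S^\bu((J/\fm J)^*)$, with generators of internal degrees $1$ and $2q$ respectively, and $G$ acts trivially on $J/\fm J$. As $n<q$, the part of the $E_2$-page of internal degree divisible by $q$ is isomorphic to $\cH$. Since $O$ lives in degrees divisible by $q$, the map $\rho$ kills all other internal degrees. So in each cohomological degree the image of $\rho$ is no larger than $\cH$, which it contains.
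\end{proof}

For $p$ odd, the ideal $(\lambda_1,\dots,\lambda_n)$ is likewise a nilpotent complement to $\cH$ in $H^*(O,k)$. For $p=2$ the $\lambda_i$ are not nilpotent, and the corresponding assertion of \cite[Thm 6.4]{Fr} should be read as saying that $\cH$ contains all squares.

\begin{remark}
We used the quasilogarithm only to make the action of $G$ on $A$ linear. Theorem \ref{thm:detect} can fail for a smash product formed from a nonlinear action. Let $k\bG_{a(1)}=k[u]/u^p$ act on $k[x]/x^{p^2}$ by $u=x^2\,d/dx$, and let $M=(x)/(x^{p^2+1})$. Since $x^{pj}u^i(x)=i!\,x^{pj+i+1}$, the module $M$ is free of rank one over the subalgebra generated by $x^p$ and $u$. It is not projective over the smash product, which is local of dimension $p^3$.
\end{remark}

\begin{question}
Can conjugation on a smooth group behave like this example, or does Theorem \ref{thm:main} hold for every $\bG$?
\end{question}

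\end{document}
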